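\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cor}[thm]{COROLLARY}

\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ph}{\varphi}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{\bf Hardy-Sobolev-Maz'ya Inequalities for Weights Generated by Superharmonic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact concavity condition on a superharmonic function $h$ under which the Hardy inequality with weight $|\nabla h|^2/(4h^2)$ always has a critical Sobolev remainder. For log-concave $h$ we also prove a uniform heat kernel bound. An explicit form of it gives a Sobolev remainder for the many-particle Hardy inequality on the line, of optimal order in the number of particles.
\end{abstract}

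\section{Introduction}

This paper concerns the problem of deciding which Hardy inequalities can be improved by the critical Sobolev norm. Let $\Omega\subseteq\R^n$ be open and convex, and let $h$ be a positive, locally Lipschitz, superharmonic function on $\Omega$. Each such function generates a Hardy inequality,
\begin{equation}\label{hardy}
Q_h(u):=\int_\Omega|\nabla u|^2\ud x-\int_\Omega V_h\,|u|^2\ud x\ \ge\ 0,
\qquad V_h:=\frac{|\nabla h|^2}{4h^2},
\end{equation}
for $u\in C_c^\infty(\Omega)$. See, \emph{e.g.}, \cite{DFP}, where optimal Hardy weights are built in this way. For $n\ge3$ and $2^*=2n/(n-2)$, we ask when
\begin{equation}\label{hsm}
Q_h(u)\ge c\,\|u\|_{2^*}^2
\end{equation}
holds with some $c>0$.

Maz'ya \cite{M} proved \eqref{hsm} for $h=x_n$ on the halfspace, and the sharp constant for $n=3$ was found in \cite{BFL}. For $h=\operatorname{dist}(x,\partial\Omega)$, the inequality was proved on smooth domains by Filippas, Maz'ya and Tertikas \cite{FMT}. Frank and Loss \cite{FL} then proved it on all convex domains, with a constant depending only on $n$. In contrast, \eqref{hsm} is false for $h=|x|^{2-n}$, where a logarithmic correction is needed even on a ball \cite{FT}. Pinchover and Tintarev \cite{PT} studied the problem for general Schr\"odinger forms and obtained weighted versions and perturbation results. We know of no earlier criterion on a general $h$ that yields \eqref{hsm}.

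We solve the problem on the scale of power concavity. For $a>0$, let $\mathcal S_a$ be the class of all $h$ as above, on any convex domain, such that $h^{-a}$ is convex. Let $\mathcal S_0$ be the class of those for which $\log h$ is concave. These classes increase with $a$. The smallest already contains the distance function of a convex domain, its first Dirichlet eigenfunction \cite{BL}, and the Vandermonde determinant on $\{x_1<\dots<x_n\}$. Our main result is the following.

\begin{thm}\label{main}
Let $n\ge3$ and $a\ge0$. Inequality \eqref{hsm} holds for every $h\in\mathcal S_a$ if and only if $a<1/(n-2)$. In that case,
\begin{equation}\label{mainineq}
Q_h(u)\ \ge\ \frac n{44}\Bigl(\frac1{n-2}-a\Bigr)^2\|u\|_{2^*}^2
\end{equation}
for all $h\in\mathcal S_a$ and all $u\in C_c^\infty(\Omega)$.
\end{thm}

For log-concave $h$ there is a stronger, pointwise statement, valid in every dimension. If $U\Subset\Omega$ is open, then $V_h$ is bounded on $U$. We write $H_U=-\Delta-V_h$ for the operator with Dirichlet conditions on $U$, and $k_t^U$ for the kernel of $e^{-tH_U}$. The minimal heat kernel of $-\Delta-V_h$ on $\Omega$ is $k_t=\sup_Uk^U_t$.

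\begin{thm}\label{heat}
Let $n\ge1$ and $h\in\mathcal S_0$. Then, for all $t>0$ and $x,y\in\Omega$,
\begin{equation}\label{heatineq}
k_t(x,y)\le K\,t^{-n/2},\qquad K=(500n)^n.
\end{equation}
If, in addition,
\begin{equation}\label{eigen}
-\Delta h=\lambda h\ \text{ in $\Omega$ for some $\lambda\ge0$, and $h$ vanishes continuously on $\partial\Omega$,}
\end{equation}
then \eqref{heatineq} holds with $K=\pi^{-n/2}$.
\end{thm}

In particular, $-\Delta-\frac14\operatorname{dist}(x,\partial\Omega)^{-2}$ obeys a single heat kernel bound on all convex domains. For smooth bounded convex domains, two-sided bounds with constants depending on the domain are due to Filippas, Moschini and Tertikas \cite{FMoT}.

\begin{cor}\label{clr}
Let $n\ge3$, and let $h$ and $K$ be as in Theorem \ref{heat}. If $0\le W\in L^{n/2}(\Omega)$, then the form $Q_h(u)-\int W|u|^2$ has at most
\[
K\Bigl(\frac{2e}{n-2}\Bigr)^{n/2}\int_\Omega W^{n/2}\ud x
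\]
negative eigenvalues. Under \eqref{eigen}, inequality \eqref{hsm} holds with $c=\pi(n-2)/(2e)$.
\end{cor}

The constant in \eqref{hsm} can never exceed the Sobolev constant $S_n$, and $S_n\sim\pi en/2$ as $n\to\infty$. The last value of $c$ is therefore optimal up to a factor $e^2+o(1)$. This matters when $n$ is a number of particles. The left side of the next inequality was shown to be nonnegative by M.~and T.~Hoffmann-Ostenhof, Laptev and Tidblom \cite{HHLT}.

\begin{cor}\label{many}
Let $N\ge3$, and let $\psi\in C_c^\infty(\{x\in\R^N:x_i\ne x_j\text{ for }i\neq j\})$ be symmetric or antisymmetric. Then
\[
\int_{\R^N}|\nabla\psi|^2\ud x-\frac12\sum_{i<j}\int_{\R^N}\frac{|\psi|^2}{(x_i-x_j)^2}\ud x
\ \ge\ \frac{\pi(N-2)}{2e}\,(N!)^{2/N}\,\|\psi\|_{2N/(N-2)}^2 .
\]
The best constant is at most $S_N(N!)^{2/N}$, and so is of exact order $N^3$.
\end{cor}

For fixed $N$, a remainder with an unspecified constant can also be derived from the estimates for the Dunkl heat kernel in \cite{ADH}. The content of Corollary \ref{many} is the dependence on $N$.

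\section{Sobolev and Nash Inequalities}

In this section and the next, $\ph=-\log h$ is smooth. The approximation that removes this assumption is in the Appendix. Since $Q_h(u)\ge Q_h(|u|)$, we take $u$ to be real. We write $Q=Q_h$ and
\[
Du=\nabla u+\tfrac12u\nabla\ph,\qquad \kappa=\Delta\ph-|\nabla\ph|^2=-\frac{\Delta h}{h}.
\]
An integration by parts gives the ground state representation
\begin{equation}\label{gsr}
Q(u)=\int|Du|^2\ud x+\frac12\int\kappa u^2\ud x .
\end{equation}

The first inequality requires convexity only in the direction of the gradient. As in \cite{M,FMT}, we apply the $L^1$-Sobolev inequality to a power of $u$. The error term is then split into an upper and a lower part. A splitting by truncation after the ground state substitution also appears in Sloane's proof of the fractional inequality \cite{S}. Here the object truncated is a vector field.

\begin{thm}\label{sobolev}
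Let $n\ge3$, $a\ge0$ and $\epsilon:=\frac1{n-2}-a>0$. Let $U\subseteq\R^n$ be open, and let $\ph\in C^2(U)$ satisfy
\[
\kappa\ge0,\qquad \nabla\ph\cdot(\nabla^2\ph)\nabla\ph\ge-a|\nabla\ph|^4 .
\]
Then $Q(u)\ge\frac{n\epsilon^2}{44}\|u\|_{2^*}^2$ for all $u\in C_c^\infty(U)$.
\end{thm}

\begin{proof}
We may assume that $u$ is nonnegative, Lipschitz and compactly supported, with $\|u\|_{2^*}=1$. Put
\[
\gamma=\frac2{n-2},\qquad q=2+\gamma,\qquad g=|\nabla\ph|,\qquad B=\int\kappa u^2\ud x .
\]
Then $2^*=2+2\gamma$ and $q/2-1-a=\epsilon$. Fix $\sigma>0$, and let $Y(x)$ be the point nearest to $u^2\nabla\ph$ in the closed ball of radius $\sigma u^q$ about the origin. This projection is jointly Lipschitz in the vector and the radius, so $Y$ is a compactly supported Lipschitz field.

On the open set $A=\{g>\sigma u^\gamma\}$ we have $Y=\sigma u^q\nu$, where $\nu=\nabla\ph/g$. There,
\[
\dv\nu=\frac{\Delta\ph}{g}-\frac{\nabla\ph\cdot(\nabla^2\ph)\nabla\ph}{g^3}\le(1+a)g+\frac\kappa g .
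\]
Since $\nabla u^q=qu^{1+\gamma}Du-\frac q2u^q\nabla\ph$ and $\sigma u^q/g\le u^2$, it follows that
\[
\dv Y\le\sigma q\,u^{1+\gamma}|Du|-\sigma\epsilon\,u^qg+\kappa u^2\qquad\text{a.e. on }A.
\]
On $U\setminus A$ we have $Y=u^2\nabla\ph$. Lipschitz functions have equal derivatives almost everywhere on the set where they coincide, so
\[
\dv Y=2u\,Du\cdot\nabla\ph+\kappa u^2\le2\sigma u^{1+\gamma}|Du|+\kappa u^2\qquad\text{a.e. on }U\setminus A.
\]
Now $\int\dv Y=0$ and $\int u^{1+\gamma}|Du|\le\|Du\|_2$. Hence,
\[
\int_Au^qg\ud x\le\frac q\epsilon\|Du\|_2+\frac B{\sigma\epsilon},
\qquad\text{while}\qquad
\int_{U\setminus A}u^qg\ud x\le\sigma\int u^{2^*}\ud x=\sigma .
\]
Adding these and optimizing over $\sigma$ gives
\[
\int u^qg\ud x\le\frac q\epsilon\|Du\|_2+2\sqrt{B/\epsilon}.
\]

The constant in the $L^1$-Sobolev inequality is $n\omega_n^{1/n}$, where $\omega_n$ is the volume of the unit ball. It is at least $2\sqrt n$, because that ball contains a cube of side $2/\sqrt n$. Using $\|u^q\|_{n/(n-1)}=1$, $q\le4$ and $\epsilon\le1$, we get
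\[
2\sqrt n\le\int|\nabla u^q|\ud x\le q\|Du\|_2+\frac q2\int u^qg\ud x
\le\frac{12\|Du\|_2+4\sqrt B}{\epsilon}\le\frac{\sqrt{176\,Q(u)}}{\epsilon}.
\]
The last step is the Cauchy-Schwarz inequality together with \eqref{gsr}.
\end{proof}

We call $\ph:\R^n\to\R$ \emph{regular} if it is convex and smooth, and each of its derivatives of positive order is bounded. The second inequality is of Nash type.

\begin{thm}\label{nash}
Let $n\ge1$, let $\ph$ be regular, and let $U$ be a bounded open set on which $\kappa\ge0$. Then, for all $u\in H_0^1(U)$,
\[
\|u\|_2^{2+4/n}\le1700\,n\,Q(u)\,\|u\|_1^{4/n}.
\]
\end{thm}

\begin{proof}
By density, let $u\in C_c^\infty(U)$ with $\|u\|_2=1$, and write $Q=Q(u)$. We have $Q>0$, since $Du=0$ would force $ue^{\ph/2}$ to be constant. For any locally Lipschitz field $X$, the identity $\int\dv(u^2X)=0$ reads
\begin{equation}\label{parts}
\int u^2(\nabla\ph\cdot X-\dv X)\ud x=2\int u\,X\cdot Du\ud x .
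\end{equation}
We use it twice.

Put $s=n/Q$ and consider the Moreau envelope
\[
\ph_s(x)=\min_y\Bigl\{\ph(y)+\frac{|x-y|^2}{2s}\Bigr\},\qquad \ell=\ph-\ph_s\ge0 .
\]
The minimum is attained at $J(x)=(I+s\nabla\ph)^{-1}(x)$. The map $J$ is smooth with positive definite Jacobian matrix. Thus $F:=\nabla\ph_s=(x-J)/s$ satisfies $\dv F\le n/s$. By convexity,
\[
\nabla\ph\cdot F\ge\frac{\ph-\ph\circ J}{s}=\frac\ell s+\frac12|F|^2 .
\]
Take $X=F$ in \eqref{parts} and bound the right side by $\frac14\int u^2|F|^2+4Q$. This yields $\int u^2(\ell/s+|F|^2/4)\le5Q$, and so
\begin{equation}\label{first}
\int u^2\ell\ud x\le5n,\qquad\int u^2|F|^2\ud x\le20\,Q .
\end{equation}

Next, let $L=20n$ and $G=\int_{\{\ell<L\}}u^2|\nabla\ph|^2$. Take $X=(L-\ell)_+\nabla\ph$ in \eqref{parts}. As $\nabla\ell=\nabla\ph-F$, we obtain
\begin{align*}
G&=\int_{\{\ell<L\}}u^2F\cdot\nabla\ph\ud x+\int(L-\ell)_+\bigl(\kappa u^2+2u\nabla\ph\cdot Du\bigr)\ud x\\
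&\le(5+2L)\sqrt{QG}+2LQ,
\end{align*}
by \eqref{gsr} and \eqref{first}. Since $L\ge20$, this implies
\[
G\le\bigl((5+2L)^2+4L\bigr)Q\le\tfrac{25}4L^2Q.
\]

Now set $w=u\,(1-\ell/L)_+$. Then $\|w\|_1\le\|u\|_1$, and $\|w\|_2^2\ge1-10n/L=\frac12$ by \eqref{first}. Moreover,
\[
\nabla w=(1-\ell/L)_+\bigl(Du-\tfrac12u\nabla\ph\bigr)-L^{-1}1_{\{\ell<L\}}\,u\,(\nabla\ph-F),
\]
so that
\[
\|\nabla w\|_2\le\Bigl(1+\Bigl(\frac12+\frac1L\Bigr)\frac{5L}2+\frac5L\Bigr)\sqrt Q\le\frac{3L}2\sqrt Q=30n\sqrt Q .
\]
Finally, we apply the classical Nash inequality \cite{N} in the form
\[
\|w\|_2^{2+4/n}\le\frac2{\pi en}\|\nabla w\|_2^2\,\|w\|_1^{4/n},
\]
which follows from the Euclidean logarithmic Sobolev inequality and Jensen's inequality. The left side is at least $1/8$, and $8\cdot1800/(\pi e)<1700$.
\end{proof}

\section{The Semigroup of a Convex Function}

Nash's argument needs an $L^1$ bound on the semigroup. Our potential is attractive, so $e^{-tH_U}$ need not be a contraction on $L^1$. In this section we show that convexity supplies the missing bound.

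Let $\ph$ be regular, let $\ud\mu=e^{-\ph}\ud x$, and let $P_t$ be the Markov semigroup generated by $\Delta-\nabla\ph\cdot\nabla$. It is symmetric in $L^2(\mu)$ and preserves $\mu$. We denote by $p_t$ its kernel with respect to $\mu$. Since $\ph$ is convex, Wang's Harnack inequality \cite{W} (see also \cite{BGL}, Section 5.6) states that
\begin{equation}\label{wang}
\bigl(P_tf(x)\bigr)^r\le P_t(f^r)(y)\,\exp\Bigl(\frac{r\,|x-y|^2}{4(r-1)t}\Bigr)
\end{equation}
for all bounded $f\ge0$, $r>1$, $t>0$ and $x,y\in\R^n$. The first consequence below is standard, \emph{cf.} \cite{GW}.

\begin{lm}\label{diag}
For all $t>0$ and $x\in\R^n$, we have $p_t(x,x)\le\bigl(\int e^{-|x-y|^2/t}\ud\mu(y)\bigr)^{-1}$.
\end{lm}

\begin{proof}
Use \eqref{wang} with $r=2$ at time $t/2$, and integrate in $y$ to get
\[
\bigl(P_{t/2}f(x)\bigr)^2\int e^{-|x-y|^2/t}\ud\mu(y)\le\int f^2\ud\mu .
\]
The supremum of $(P_{t/2}f(x))^2$ over $\|f\|_{L^2(\mu)}\le1$ is $p_t(x,x)$.
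\end{proof}

\begin{thm}\label{linfty}
For every regular $\ph$ and all $t>0$, we have $P_t(e^{\ph/2})\le4^ne^{\ph/2}$.
\end{thm}

\begin{proof}
The class of regular functions is invariant under translations, dilations and the addition of constants. So it suffices to treat $t=1$ and $x=0$, with $\ph(0)=0$. Let $f\not\equiv0$ be continuous and compactly supported, with $0\le f\le e^{\ph/2}$. For $0\le\tau\le1$, put
\[
v=P_\tau(f^{4/3}),\qquad\xi=-\frac{|y|^2}{4(2-\tau)},\qquad I(\tau)=\int v^{4/3}e^\xi\ud\mu .
\]
For $\tau>0$ the function $v$ is positive and has bounded derivatives, and $e^{\xi-\ph}$ has Gaussian decay. We may therefore integrate by parts. Since $\partial_\tau\xi=-|\nabla\xi|^2$, we find
\[
I'(\tau)=-\int\Bigl|\tfrac23v^{-1/3}\nabla v+v^{2/3}\nabla\xi\Bigr|^2e^\xi\ud\mu\le0 .
\]
This is an $L^{4/3}$ form of the integrated maximum principle, see \cite{G}. Consequently,
\[
I(1)\le I(0)\le Z:=\int e^{-\ph(y)/9-|y|^2/8}\ud y<\infty .
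\]
On the other hand, \eqref{wang} with $r=4/3$ gives $v(y)\ge(P_1f(0))^{4/3}e^{-|y|^2}$ at $\tau=1$. Thus,
\[
I(1)\ge\bigl(P_1f(0)\bigr)^{16/9}\int e^{-\ph(y)-19|y|^2/12}\ud y .
\]
Replace $y$ by $y/9$ in the last integral. Convexity gives $\ph(y/9)\le\ph(y)/9$, and $19/972<1/8$, so that integral is at least $9^{-n}Z$. It follows that $P_1f(0)\le9^{9n/16}\le4^n$. Now let $f$ increase to $e^{\ph/2}$.
\end{proof}

We record how $P_t$ is related to $H_U$. The operator $e^{-\ph/2}P_te^{\ph/2}$ is the Schr\"odinger semigroup on $L^2(\R^n)$ with the bounded potential $-\frac14|\nabla\ph|^2-\frac12\kappa$. If $\kappa\ge\lambda\ge0$ on $U$, then the Feynman-Kac formula gives
\begin{equation}\label{dom}
k_t^U(x,y)\le e^{-\lambda t/2}\,e^{-\ph(x)/2}\,p_t(x,y)\,e^{-\ph(y)/2},\qquad x,y\in U .
\end{equation}

\section{Proofs of the Main Results}

\noindent\textit{Proof of Theorem \ref{main}:}
Let $0<a<1/(n-2)$ and $h\in\mathcal S_a$. Given $u\in C_c^\infty(\Omega)$, choose an open set $U\Subset\Omega$ containing its support. Apply Theorem \ref{sobolev} to the functions $\ph_j$ of Lemma \ref{approx}(i) and let $j\to\infty$. This gives \eqref{mainineq}. The case $a=0$ follows by letting $a\to0$, since $\mathcal S_0\subset\mathcal S_a$.

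Now let $a\ge1/(n-2)$. The function $h=(1+|x|^2)^{-(n-2)/2}$ is superharmonic on $\R^n$, and $h^{-a}$ is convex. Suppose \eqref{hsm} holds for this $h$. By scaling, it holds with the same $c$ for $(\delta^2+|x|^2)^{-(n-2)/2}$, for every $\delta>0$. Letting $\delta\to0$, we obtain
\[
\int\Bigl(|\nabla u|^2-\frac{(n-2)^2}{4|x|^2}u^2\Bigr)\ud x\ge c\,\|u\|_{2^*}^2,\qquad u\in C_c^\infty(\R^n\setminus\{0\}).
\]
Take $u=|x|^{-(n-2)/2}\chi(R^{-1}\log|x|)$ with $0\ne\chi\in C_c^\infty(\R)$. The left side is a constant times $R^{-1}$, and the right side is a positive constant times $R^{2/2^*}$. This is impossible for large $R$.
\qed

\medskip
\noindent\textit{Proof of Theorem \ref{heat}:}
Fix $U\Subset\Omega$, and let $\ph_j$ be the regular functions of Lemma \ref{approx}(ii). Their potentials converge to $V_h$ boundedly and almost everywhere on $U$. By the Feynman-Kac formula, the corresponding heat kernels converge pointwise to $k_t^U$.

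For the first claim we may therefore assume that $\ph$ is regular and $\kappa\ge0$ on $U$. By \eqref{dom} and Theorem \ref{linfty},
\[
\int_Uk_t^U(x,y)\ud y\le e^{-\ph(x)/2}P_t(e^{\ph/2})(x)\le4^n .
\]
Let $f\in L^2(U)$ with $\|f\|_1=1$, and put $u_t=e^{-tH_U}f$ and $E(t)=\|u_t\|_2^2$. The kernel is symmetric, so $\|u_t\|_1^{4/n}\le256$. As $E'=-2Q(u_t)$, Theorem \ref{nash} yields
\[
\frac{\mathrm d}{\mathrm dt}E^{-2/n}=\frac4n\,E^{-1-2/n}Q(u_t)\ge\frac1{108800\,n^2}.
\]
Hence,
\[
\|e^{-tH_U}\|_{L^1\to L^\infty}\le\|e^{-tH_U/2}\|_{L^1\to L^2}^2\le\Bigl(\frac{217600\,n^2}{t}\Bigr)^{n/2}\le(500n)^nt^{-n/2},
\]
which proves \eqref{heatineq}.

Next, assume \eqref{eigen}, and extend $h$ by zero. Apply \eqref{dom} and Lemma \ref{diag} to $\ph_j$. The uniform limit of $\ph_j$ equals $\ph$ on $U$ and is at most $\ph$ on $\Omega$. In the limit we therefore get
\[
k_t^U(x,x)\le\frac{e^{-\lambda t/2}\,h(x)}{\int e^{-|x-y|^2/t}h(y)\ud y}.
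\]
The function $h(x)e^{\sqrt\lambda z}$ is continuous and nonnegative on $\R^{n+1}$, and it is harmonic where it is positive. It is thus subharmonic, so its Gaussian averages about $(x,0)$ are at least $h(x)$. Integrating out $z$ gives
\[
\int e^{-|x-y|^2/t}h(y)\ud y\ge(\pi t)^{n/2}e^{-\lambda t/4}h(x).
\]
Therefore $k_t^U(x,x)\le(\pi t)^{-n/2}$. Since $k_t^U(x,y)^2\le k_t^U(x,x)\,k_t^U(y,y)$, the second claim follows.
\qed

\medskip
\noindent\textit{Proof of Corollary \ref{clr}:}
We use Lieb's bound \cite{L} in the abstract form of Rozenblum and Solomyak \cite{RS}. Suppose $H\ge0$ is self-adjoint on an $L^2$ space, $e^{-tH}$ preserves positivity, and $\|e^{-tH}\|_{L^1\to L^\infty}\le Kt^{-n/2}$ with $n>2$. Then, for each $b>0$, the number of negative eigenvalues of $H-W$ is at most
\[
\frac K{g_b}\int\!\!\int_0^\infty(tW(x)-b)_+\frac{\mathrm dt}{t^{1+n/2}}\ud x
=\frac K{g_b}\,\frac{4\,b^{1-n/2}}{n(n-2)}\int W^{n/2}\ud x,
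\]
where $g_b=\int_b^\infty(1-b/z)e^{-z}\ud z$. Jensen's inequality for the measure $ye^{-y}\ud y$ gives
\[
g_b=e^{-b}\int_0^\infty\frac{ye^{-y}}{b+y}\ud y\ge\frac{e^{-b}}{b+2}.
\]
With $b=(n-2)/2$, the constant in front of $\int W^{n/2}$ is at most
\[
K\,\frac{n+2}{en}\Bigl(\frac{2e}{n-2}\Bigr)^{n/2}\le K\Bigl(\frac{2e}{n-2}\Bigr)^{n/2}.
\]
This applies to each $H_U$. Every finite-dimensional subspace of $C_c^\infty(\Omega)$ lies in some $C_c^\infty(U)$, so the first claim follows from the variational principle.

In particular, $Q_h(u)\ge\int W|u|^2$ whenever $\|W\|_{n/2}<\frac{n-2}{2e}K^{-2/n}$. Taking the supremum over such $W$, with $K=\pi^{-n/2}$, gives the second claim.
\qed

\medskip
\noindent\textit{Proof of Corollary \ref{many}:}
Let $\Omega=\{x_1<\dots<x_N\}$ and $h=\prod_{i<j}(x_j-x_i)$. This function is log-concave and vanishes on $\partial\Omega$. It is harmonic, because $\Delta h$ is an antisymmetric polynomial of lower degree than $h$. Thus \eqref{eigen} holds with $\lambda=0$, and
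\[
V_h=-\frac14\Delta\log h=\frac12\sum_{i<j}\frac1{(x_i-x_j)^2}.
\]
Apply Corollary \ref{clr} on $\Omega$. Each integral over $\R^N$ is $N!$ times the integral over $\Omega$, which produces the factor $(N!)^{1-2/2^*}=(N!)^{2/N}$. For the upper bound, drop the Hardy term and recall that the Sobolev constant of every nonempty open set is $S_N$.
\qed

\section{Conclusion}

The proof of Corollary \ref{many} applies to the chamber of any finite reflection group, with $h$ the product of the positive roots. In that case $V_h$ is one quarter of the sum of the inverse squared distances to all the mirrors. The constant $\pi(n-2)/(2e)$ does not depend on the group.

For general $h\in\mathcal S_0$, a constant of order $n$ is not possible. The function $h=e^{-(n-1)|x|}$ is log-concave and superharmonic on the unit ball, and $V_h=(n-1)^2/4$. The first Dirichlet eigenvalue of the ball is $j_{n/2-1,1}^2=n^2/4+O(n^{4/3})$, and $\omega_n^{2/n}=O(1/n)$. Testing \eqref{hsm} with the first eigenfunction and using H\"older's inequality gives $c=O(n^{1/3})$. Theorem \ref{main} gives a lower bound of order $1/n$, and we do not know the true order on $\mathcal S_0$.

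Theorem \ref{main} is sharp as a statement about the classes $\mathcal S_a$. It does not characterize the individual superharmonic functions for which \eqref{hsm} holds.

\section{Appendix}

\begin{lm}\label{approx}
Let $U\Subset\Omega$ be open and let $\ph=-\log h$. In each of the following cases there are smooth functions $\ph_j$ such that $\nabla\ph_j\to\nabla\ph$ boundedly and almost everywhere on $U$.
\begin{enumerate}
\item[(i)] If $h\in\mathcal S_a$ with $a>0$, they can be chosen so that $\Delta\ph_j\ge|\nabla\ph_j|^2$ and $\nabla^2\ph_j\ge-a\nabla\ph_j\otimes\nabla\ph_j$ on $U$.
\item[(ii)] If $h\in\mathcal S_0$ and $-\Delta h\ge\lambda h$ with $\lambda\ge0$, they can be chosen regular, with $\Delta\ph_j\ge|\nabla\ph_j|^2+\lambda$ on $U$. Moreover, they converge uniformly on $\R^n$ to a function that equals $\ph$ on $U$ and is at most $\ph$ on $\Omega$.
\end{enumerate}
\end{lm}

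\begin{proof}
Choose an open set $U'$ with $U\Subset U'\Subset\Omega$. Let $\eta_j$ be standard mollifiers whose radii tend to zero and are less than $\operatorname{dist}(U,\partial U')$.

For (i), let $\Phi=h^{-a}$. Test $-\Delta h\ge0$ with the Lipschitz function $\zeta h^{-a-1}$, where $0\le\zeta\in C_c^\infty(\Omega)$. This shows that
\[
\Delta\Phi\ge\Bigl(1+\frac1a\Bigr)\frac{|\nabla\Phi|^2}{\Phi}
\]
in the sense of distributions. The map $(\xi,s)\mapsto|\xi|^2/s$ is convex for $s>0$. By Jensen's inequality, $\Phi_j=\Phi*\eta_j$ satisfies the same inequality on $U$, and also $\nabla^2\Phi_j\ge0$ there. For $\ph_j=a^{-1}\log\Phi_j$ these are the two stated inequalities.

For (ii), testing with $\zeta/h$ gives $\Delta\ph\ge|\nabla\ph|^2+\lambda$ in the sense of distributions. Let $\widetilde\ph$ be the supremum of the affine functions that support $\ph$ at points of $U'$. Their slopes are bounded, so $\widetilde\ph$ is convex and Lipschitz on $\R^n$. It equals $\ph$ on $U'$ and is at most $\ph$ on $\Omega$. The functions $\ph_j=\widetilde\ph*\eta_j$ are regular and converge uniformly to $\widetilde\ph$. Jensen's inequality gives $\Delta\ph_j\ge|\nabla\ph_j|^2+\lambda$ on $U$.

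In both cases the gradients are uniformly bounded on $U$ and converge at every Lebesgue point of $\nabla\ph$.
\end{proof}

\end{document}
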